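\documentclass[a4paper,12pt]{article}
\usepackage[a4paper, top=20mm, bottom=20mm, textwidth=165mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[bookmarksnumbered=true]{hyperref}

\theoremstyle{plain}
\newtheorem{define}{Definition}[section]
\newtheorem{notati}[define]{Notation}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{proposition}[define]{Proposition}
\newtheorem{corollary}[define]{Corollary}
\newtheorem{theorem}[define]{Theorem}
\newtheorem{remark}[define]{Remark}
\newtheorem{example}[define]{Example}
\numberwithin{equation}{section}

\newcommand{\asl}{\widehat{\mathfrak{sl}}(2)}
\newcommand{\nn}{\widehat{\mathfrak{n}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathtt{m}}
\newcommand{\tri}{\mathtt{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title{Affine Weyl reflections and three-point functions\\ in the GKO coset}
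\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Bershtein, Feigin and Trufanov proved a product formula for the three-point functions of highest weight vectors in the Goddard--Kent--Olive coset. We give a short algebraic proof of this formula, for all labels and with the exact sign. The highest weight vectors are related by simple reflections of the affine Weyl group, and one Ward identity shows that a reflection multiplies the three-point function by a ratio of two binomial coefficients, up to an explicit sign. The formula for the norms follows as a special case. The proof uses no Wakimoto modules, four-point blocks, differential equations or integrals.
\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{Coset construction} Let $\cL$ be the sum of the two irreducible integrable $\asl$-modules of level $1$, and let $\cM_{\lambda,k}$ be a generic Verma module of level $k$. The space $\cL\otimes\cM_{\lambda,k}$ carries commuting actions of the diagonal algebra $\asl_{k+1}$ and of a Virasoro algebra \cite{GKO}. Under these two algebras it is generated by highest weight vectors $u_l(\lambda)$, one for each $l\in\frac12\Z$. The main theorem of Bershtein, Feigin and Trufanov \cite[Theorem 4.5]{BFT} writes the three-point function of $u_l(\lambda)$, $u_n(\nu)$, $u_m(\mu)$ as an explicit ratio of products of linear factors. This theorem is restated below as Theorem~\ref{Th:main}, and our purpose is to give it an elementary proof.

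\paragraph{Motivations} The three-point functions are the coefficients of the blowup relations with a surface defect proposed in \cite{Nek,JN}. In \cite{BFT} they are used to prove these relations, to derive the Kyiv formula for a Painlev\'e tau function, and to evaluate Selberg-type integrals. A version of the product formula for relaxed modules had been conjectured by Jask\'olski and Suchanek \cite{JS}, who checked it for labels of absolute value at most $1$. Hadasz and Ruba \cite{HR} constructed the vectors $u_l(\lambda)$ by free fields and announced a free field derivation of the three-point function.

The only complete proof known to us is the one in \cite{BFT}, and it has several stages. The vectors $u_l(\lambda)$ are found in the Wakimoto realization, and their norms are computed with a screened degenerate field. The norms determine the matrix elements of a second degenerate field. That field is inserted into the three-point function, in the manner of \cite{Tes}, and the resulting BPZ and KZ equations are solved. Finally, the cancellation of monodromy in a sum of products of hypergeometric functions yields a recurrence in $l$.

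We replace all these stages by one identity. If $\lambda$ is a large positive integer, then $\cM_{-\lambda-2,k}$ is a submodule of $\cM_{\lambda,k}$, and for $l\ge 0$
\begin{equation}\label{eq:intro}
\frac{f_0^{\lambda+2l+1}}{(\lambda+2l+1)!}\,u_l(\lambda)=\pm\,u_{-l}(-\lambda-2).
\end{equation}
A Ward identity shows that the divided power of $f_0$ contributes a binomial coefficient to the three-point function, and so does the embedding of Verma modules. This relates the labels $l$ and $-l$, first for integer $\lambda$ and then, by rationality, for all $\lambda$. The other simple root relates $l$ and $1-l$. These two reflections lead from $0$ and $\frac12$ to every label.

Both ingredients have a history. Identity \eqref{eq:intro} is the simplest case of the dynamical Weyl group action of Tarasov--Varchenko \cite{TV} and Etingof--Varchenko \cite{EV}, which is closely related to Zhelobenko's operators \cite{Zh}. The continuation from large integer weights is also taken from \cite{TV,EV}. Zhelobenko's operators have been used to compute contravariant forms in \cite{KO}. Evaluating a three-point functional on powers of Chevalley generators, that is, on the singular vectors of \cite{MFF}, is the way fusion rules were found in \cite{AY,FM}. Embeddings of Verma modules also appear in a remark in \cite[Section 3.4]{BFT}, which explains the zeros and poles of the norms in examples. What we add is the observation that these tools, used at the levels $k$ and $k+1$ together, determine the whole three-point function.

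\paragraph{Results and plan of the paper} Section~\ref{sec:sl2} fixes the conventions, which are those of \cite{BFT}, and proves the Ward identity (Proposition~\ref{Prop:Ward}). In Section~\ref{sec:coset} we construct the vectors $u_l(\lambda)$ and prove the reflection identity (Theorem~\ref{Th:reflection}). Section~\ref{sec:main} contains the proof of Theorem~\ref{Th:main} and of the formula for the norms (Corollary~\ref{Cor:norm}).

No result of \cite{BFT} is used. Besides the PBW theorem and the Sugawara operator $L_0$, we quote the bosonic realization of $\cL$ and the existence of the level $1$ three-point functional. These last two are already needed to state the theorem.

\section{The algebra \texorpdfstring{$\asl$}{affine sl(2)} and its modules}\label{sec:sl2}

\subsection{Definition}

The algebra $\asl=\mathfrak{sl}(2)((t))\oplus\CC K$ has the topological basis $e_n,h_n,f_n$ $(n\in\Z)$, $K$. Its nonzero brackets are
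\begin{gather*}
[e_m,f_n]=h_{m+n}+m\delta_{m+n,0}K,\qquad [h_m,h_n]=2m\delta_{m+n,0}K,\\
[h_m,e_n]=2e_{m+n},\qquad [h_m,f_n]=-2f_{m+n}.
\end{gather*}
The Chevalley generators are
\[
(E_1,H_1,F_1)=(e_0,\,h_0,\,f_0),\qquad (E_0,H_0,F_0)=(f_1,\,K-h_0,\,e_{-1}).
\]
The elements $E_0,E_1$ generate (topologically) the subalgebra $\nn=\CC e_0\oplus t\,\mathfrak{sl}(2)[[t]]$, and $F_0,F_1$ generate the opposite subalgebra $\nn_-$. We write $F_i^{(j)}=F_i^j/j!$ and $\kappa=k+2$, where $k$ is the level. A vector $w$ is \emph{singular} if $E_0w=E_1w=0$. It has \emph{weight} $\lambda$ if $h_0w=\lambda w$.

The Verma module $\cM_{\lambda,k}$ is the free $U(\nn_-)$-module generated by a singular vector $v_{\lambda,k}$ of weight $\lambda$ and level $k$. For $\beta=(\beta_0,\beta_1)\in\Z_{\ge0}^2$, its graded piece $\cM_{\lambda,k}[\beta]$ is spanned by the words with $\beta_0$ letters $F_0$ and $\beta_1$ letters $F_1$, applied to $v_{\lambda,k}$. The Shapovalov form on a highest weight module is the bilinear form for which $e_n^\dagger=f_{-n}$, $h_n^\dagger=h_{-n}$, $f_n^\dagger=e_{-n}$ and the highest weight vector has square $1$. On tensor products we use the product form, and we write $\|w\|^2=\langle w,w\rangle$.

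\begin{notati}\label{Not:reflection}
For $i\in\{0,1\}$, $\lambda,k\in\CC$ and $l\in\frac12\Z$ put
\begin{equation}\label{eq:reflections}
\begin{aligned}
&i=1:&\quad p&=\lambda+1,&\quad \lambda'&=\lambda-2p,&\quad N&=2l,&\quad l'&=l-N=-l;\\
&i=0:& p&=k-\lambda+1,& \lambda'&=\lambda+2p,& N&=1-2l,& l'&=l+N=1-l.
\end{aligned}
\end{equation}
\end{notati}

A singular vector $w$ of weight $\lambda$ and level $k$ satisfies $H_iw=(p-1)w$. If $p\in\Z_{>0}$, then $F_i^{(p)}w$ is singular of weight $\lambda'$, by the $\mathfrak{sl}(2)$ relations and $[E_{1-i},F_i]=0$. In particular, there is then a homomorphism
\begin{equation}\label{eq:iota}
\iota\colon\cM_{\lambda',k}\to\cM_{\lambda,k},\qquad v_{\lambda',k}\mapsto F_i^{(p)}v_{\lambda,k}.
\end{equation}

\begin{lemma}\label{Lem:singular}
(a) If $1,\lambda,k$ are linearly independent over $\Q$, then the Shapovalov form on $\cM_{\lambda,k}$ is nondegenerate.

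(b) If $k\notin\Q$ and $p\in\Z_{>0}$, then the space of singular vectors in $\cM_{\lambda,k}$ is spanned by $v_{\lambda,k}$ and $F_i^{(p)}v_{\lambda,k}$.
\end{lemma}

\begin{proof}
The Sugawara operator $L_0$ satisfies $[L_0,x_n]=-nx_n$ for $x=e,h,f$, and it acts on a singular vector of weight $\lambda$ by $\lambda(\lambda+2)/4\kappa$; see \cite[Ch.~12]{Kac}. Suppose that $\cM_{\lambda,k}[\beta]$ contains a nonzero singular vector. Its weight is $\lambda+2(\beta_0-\beta_1)$, and its $L_0$-eigenvalue exceeds that of $v_{\lambda,k}$ by $\beta_0$. Therefore
\[
(k-\lambda+1)\beta_0+(\lambda+1)\beta_1=(\beta_0-\beta_1)^2 .
\]
In case (a) this forces $\beta=0$, whereas a nonzero radical of the form would contain a singular vector with $\beta\ne0$. In case (b) the coefficient of $\beta_{1-i}$ is $\kappa-p\notin\Q$, so $\beta_{1-i}=0$ and $\beta_i\in\{0,p\}$.
\end{proof}

We call $(\lambda,k)$ \emph{generic} if the Shapovalov form on $\cM_{\lambda,k}$ is nondegenerate.

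\subsection{Integrable modules of level 1}

Let $\cL=\cL_{0,1}\oplus\cL_{1,1}$ be the sum of the irreducible integrable modules of level $1$ with highest weights $0$ and $1$. By \cite{FK},
\[
\cL=\bigoplus_{l\in\frac12\Z}\CC[h_{-1},h_{-2},\dots]\,v_l,\qquad h_0v_l=2l\,v_l,\quad h_nv_l=0\ \ (n>0),
\]
the highest weight vectors are $v_0$ and $v_{1/2}$, and the currents $J^+(z)=\sum e_nz^{-n-1}$, $J^-(z)=\sum f_nz^{-n-1}$ act by
\[
J^\pm(z)=\exp\Big(\pm\sum_{n>0}\frac{h_{-n}}{n}z^n\Big)\exp\Big(\mp\sum_{n>0}\frac{h_n}{n}z^{-n}\Big)S^{\pm1}z^{\pm h_0}.
\]
Here $Sv_l=v_{l+1}$, and $S$ commutes with $h_n$ for $n\ne0$. Normal ordering gives
\begin{equation}\label{eq:currents}
J^\pm(z_1)\cdots J^\pm(z_j)\,v_l=\prod_{a<b}(z_a-z_b)^2\prod_a z_a^{\pm2l}\,\exp\Big(\pm\sum_{n>0}\frac{h_{-n}}{n}\sum_az_a^n\Big)v_{l\pm j}.
\end{equation}
In particular $e_{-2l-1}v_l=v_{l+1}$ and $f_{2l+1}v_{l+1}=v_l$, so $\|v_l\|^2=1$ for all $l$.

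\begin{lemma}\label{Lem:extremal}
In Notation~\ref{Not:reflection}, let $N\ge0$. Then
\[
E_iv_l=0,\qquad F_i^{N+1}v_l=0,\qquad F_i^{(N)}v_l=(-1)^{\binom N2}v_{l'}.
\]
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:currents} with $j=1$. The second follows by integrability, since $H_iv_l=Nv_l$. For the third take $j=N$. For both values of $i$, the vector $F_i^Nv_l$ is the coefficient of $(z_1\cdots z_N)^{N-1}$ in $\prod_{a<b}(z_a-z_b)^2\exp(\cdots)v_{l'}$. Comparing degrees, we may replace the exponential by $1$. Each of the $N!$ monomials of one Vandermonde determinant then pairs with the reversed monomial of the other, and each pair has the sign $(-1)^{\binom N2}$.
\end{proof}

\subsection{Vertex operators}

We number the points $t=0,1,\infty$ of $\mathbb P^1$ by $a=1,2,3$. Laurent series at these points are identified with elements of $\asl$ as follows:
\begin{equation}\label{eq:local}
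\begin{aligned}
&t=0:& e_n&=e\,t^n,& h_n&=h\,t^n,& f_n&=f\,t^n;\\
&t=1:& e_n&=(e-h-f)(t-1)^n,& h_n&=(h+2f)(t-1)^n,& f_n&=f\,(t-1)^n;\\
&t=\infty:& e_n&=-f\,t^{-n},& h_n&=-h\,t^{-n},& f_n&=-e\,t^{-n}.
\end{aligned}
\end{equation}
Let $W_1,W_2,W_3$ be $\asl$-modules of the same level. An element of the Lie algebra $\mathfrak a=\mathfrak{sl}(2)\otimes\CC[t,t^{-1},(t-1)^{-1}]$ acts on $W_1\otimes W_2\otimes W_3$ by the sum of its three expansions. A trilinear form on $W_1\times W_2\times W_3$ is \emph{invariant} if it vanishes on $\mathfrak a(W_1\otimes W_2\otimes W_3)$. The next statement is well known, see \cite{FM}.

\begin{proposition}\label{Prop:form}
For all $\lambda_1,\lambda_2,\lambda_3,k\in\CC$, the invariant forms on $\bigotimes_a\cM_{\lambda_a,k}$ are the multiples of a single form $\mm_k$ with $\mm_k(v_{\lambda_1,k},v_{\lambda_2,k},v_{\lambda_3,k})=1$. Its values on PBW monomials are polynomials in $\lambda_1,\lambda_2,\lambda_3,k$.
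\end{proposition}

\begin{proof}
Let $\mathfrak G$ be the sum of three copies of $\asl$ with their centers identified. It contains $\mathfrak a$ as a subalgebra, by the residue theorem. Let $\mathfrak B\subset\mathfrak G$ be the sum of the three Borel subalgebras $\nn\oplus\CC h_0\oplus\CC K$. The polar parts of an element of $\mathfrak a$ are arbitrary and determine it up to a constant. The planes $\langle e,h\rangle$, $\langle e-h-f,h+2f\rangle$, $\langle f,h\rangle$ in $\mathfrak{sl}(2)$ have zero intersection. Hence $\mathfrak G=\mathfrak a\oplus\mathfrak B$ and $U(\mathfrak G)=\mathfrak aU(\mathfrak G)\oplus U(\mathfrak B)$. Both claims follow, because $\bigotimes_a\cM_{\lambda_a,k}$ is induced from a character of $\mathfrak B$.
\end{proof}

For $j_1,j_2,j_3\in\{0,1\}$ with even sum, the space of invariant forms on $\cL_{j_1,1}\otimes\cL_{j_2,1}\otimes\cL_{j_3,1}$ is one-dimensional, and for odd sum it is zero \cite{TK}. We normalize each of the four nonzero forms to be $1$ on the highest weight vectors. Together they define an invariant form $\mm_1$ on $\cL^{\otimes3}$.

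The vertex operators of \cite{BFT} are defined by $\langle w_3,\mathtt Y_k(w_2;1,1)w_1\rangle=\mm_k(w_1,w_2,w_3)$, and in the same way at level $1$. The identifications \eqref{eq:local} and the normalization of $\mm_1$ are those of \cite[Sections 2.6 and 4.1]{BFT}. We will work with the forms only.

\subsection{Ward identities}

Replace $\lambda_1,\lambda_2,\lambda_3,k$ by the coordinates
\begin{equation}\label{eq:s}
s_0=k-\tfrac12(\lambda_1+\lambda_2+\lambda_3),\qquad s_a=\tfrac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_a\quad(a=1,2,3).
\end{equation}
Their sum is $k$. There are six \emph{reflections} $(a,i)$, one for each point $a$ and each $i\in\{0,1\}$. The reflection $(a,i)$ replaces $\lambda_a$ by $\lambda_a'$ as in \eqref{eq:reflections}. We assign to it an ordered pair $(b,c)$ of indices:
\begin{equation}\label{eq:edges}
\begin{array}{c|cccccc}
(a,i)&(1,1)&(2,1)&(3,1)&(1,0)&(2,0)&(3,0)\\ \hline
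(b,c)&(2,3)&(3,1)&(1,2)&(0,1)&(0,2)&(3,0)
\end{array}
\end{equation}
In all six cases the number $p$ attached to $\lambda_a$ and $i$ is
\begin{equation}\label{eq:p}
p=s_b+s_c+1.
\end{equation}
The reflection subtracts $p$ from $s_b$ and $s_c$ and adds $p$ to the other two coordinates.

\begin{proposition}\label{Prop:Ward}
Let $\omega$ be an invariant form on three modules of level $k$, and let $w_1,w_2,w_3$ be singular vectors of weights $\lambda_1,\lambda_2,\lambda_3$. Let $(a,i)$ be a reflection with $p\in\Z_{>0}$. Then replacing $w_a$ by $F_i^{(p)}w_a$ multiplies $\omega(w_1,w_2,w_3)$ by $\binom{s_b}{p}$.
\end{proposition}

\begin{proof}
Let $\omega_j$ be the value of the form when $w_a$ is replaced by $F_i^jw_a$. This vector has weight $\lambda_a-2j$ for $i=1$ and $\lambda_a+2j$ for $i=0$. We use invariance under the element $X\in\mathfrak a$ in the table below. Its expansion is given exactly at the point $a$. At the other two points it is given modulo $\nn$, which kills the vectors placed there.
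\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
(a,i)&X&t=0&t=1&t=\infty&\omega_{j+1}\\ \hline
(1,1)&f+\frac12h&f_0+\frac12h_0&\frac12h_0&-\frac12h_0&(j-s_3)\,\omega_j\\
(2,1)&-\frac12h&-\frac12h_0&f_0-\frac12h_0&\frac12h_0&(s_3-j)\,\omega_j\\
(3,1)&\frac12h-e&\frac12h_0&-\frac12h_0&f_0-\frac12h_0&(s_1-j)\,\omega_j\\
(1,0)&t^{-1}e-\frac12h&e_{-1}-\frac12h_0&\frac12h_0&\frac12h_0&(j-s_1)\,\omega_j\\
(2,0)&\frac{e-h-f}{t-1}-\frac12h-f&\frac12h_0&e_{-1}-\frac12h_0&\frac12h_0&(j-s_2)\,\omega_j\\
(3,0)&-tf-\frac12h&-\frac12h_0&-\frac12h_0&e_{-1}+\frac12h_0&(s_3-j)\,\omega_j
\end{array}
\]
The last column is the resulting identity. In each row the factor is $s_b-j$ or $j-s_c$. By \eqref{eq:p} the substitution $j\mapsto p-1-j$ exchanges these two expressions. So in every case $\omega_p=\prod_{j=0}^{p-1}(s_b-j)\,\omega_0$.
\end{proof}

\begin{corollary}\label{Cor:restriction}
Let $p\in\Z_{>0}$, and let $\mm_k'$ be the normalized form with $\lambda_a$ replaced by $\lambda_a'$. The pullback of $\mm_k$ along $\iota$ in the $a$-th argument equals $\binom{s_b}{p}\mm_k'$.
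\end{corollary}

\begin{proof}
The pullback is invariant, so it is a multiple of $\mm_k'$ by Proposition~\ref{Prop:form}. Proposition~\ref{Prop:Ward} gives its value on the highest weight vectors.
\end{proof}

\section{Coset construction}\label{sec:coset}

\subsection{Highest weight vectors}

From now on $\asl$ acts on $\cL\otimes\cM_{\lambda,k}$ diagonally, with level $k+1$. The \emph{components} of a vector are its projections to the subspaces $\cL\otimes\cM_{\lambda,k}[\beta]$. The following construction is standard, cf.\ \cite[Section 2.5]{EV}.

\begin{proposition}\label{Prop:u}
For generic $(\lambda,k)$ and $l\in\frac12\Z$ there is a unique singular vector $u_l(\lambda)\in\cL\otimes\cM_{\lambda,k}$ whose component in $\cL\otimes v_{\lambda,k}$ is $v_l\otimes v_{\lambda,k}$. It has weight $\lambda+2l$. Its coordinates in a PBW basis are finitely many rational functions of $\lambda,k$. If $i$ is such that $N\ge0$, its components in $\cL\otimes F_i^jv_{\lambda,k}$ vanish for all $j>0$.
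\end{proposition}

\begin{proof}
Pairing with the second factor identifies vectors $u\in\cL\otimes\cM_{\lambda,k}$ with linear maps $\varphi\colon\cM_{\lambda,k}\to\cL$ that vanish on almost all graded pieces. The conditions on $u$ become
\[
\varphi(v_{\lambda,k})=v_l,\qquad \varphi F_0=-E_0\varphi,\qquad \varphi F_1=-E_1\varphi .
\]
Exactly one linear map satisfies them, since $\cM_{\lambda,k}$ is free over $U(\nn_-)$ and $x\mapsto-x^\dagger$ is a Lie algebra homomorphism $\nn_-\to\nn$. This map vanishes on almost all graded pieces, because long words in $E_0,E_1$ kill $v_l$. It sends the weight $\lambda+2j$ to the weight $2l-2j$, so $u$ has weight $\lambda+2l$. In a PBW basis $\varphi$ does not depend on $\lambda,k$, and $u$ is recovered from it by inverting finitely many Gram matrices with polynomial entries. Finally, $F_i^jv_{\lambda,k}$ spans its graded piece, and $\varphi(F_i^jv_{\lambda,k})=(-E_i)^jv_l=0$ by Lemma~\ref{Lem:extremal}.
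\end{proof}

We keep the notation $u_l(\lambda)$ at every point $(\lambda,k)$ where the coordinates are regular. All the properties in Proposition~\ref{Prop:u}, except uniqueness, hold there by continuity.

\begin{remark}
These are the vectors $u_l(\lambda)$ of \cite[Section 3.2]{BFT}. There $u_l(\lambda)$ is defined as a highest weight vector for the diagonal algebra and the coset Virasoro algebra, normalized by $\langle u_l(\lambda),v_l\otimes v_{\lambda,k}\rangle=1$. Such a vector is singular, and it is an eigenvector of $h_0$ and of $L_0\otimes1+1\otimes L_0$. By the normalization, its eigenvalues are those of $v_l\otimes v_{\lambda,k}$. Since $v_l$ spans its $(h_0,L_0)$-eigenspace in $\cL$ and $\|v_l\|^2=1$, the component in $\cL\otimes v_{\lambda,k}$ is $v_l\otimes v_{\lambda,k}$. The coset Virasoro algebra will not be needed again.
\end{remark}

\begin{example}\label{Exa:u}
We have $u_0(\lambda)=v_0\otimes v_{\lambda,k}$, $u_{1/2}(\lambda)=v_{1/2}\otimes v_{\lambda,k}$, and
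\[
u_{-1/2}(\lambda)=v_{-1/2}\otimes v_{\lambda,k}-\frac{v_{1/2}\otimes f_0v_{\lambda,k}}{\lambda},\qquad
u_1(\lambda)=v_1\otimes v_{\lambda,k}-\frac{v_0\otimes e_{-1}v_{\lambda,k}}{k-\lambda}.
\]
\end{example}

\subsection{Reflection of the highest weight vectors}

The next theorem is the case of an extremal vector in the construction of \cite[Sections 3.1 and 4.1]{EV}. We prove it directly.

\begin{theorem}\label{Th:reflection}
In Notation~\ref{Not:reflection}, let $k\notin\Q$, $p\in\Z_{>0}$ and $N\ge0$. Assume that $u_l(\lambda)$ and $u_{l'}(\lambda')$ are defined. Then
\begin{equation}\label{eq:reflection}
F_i^{(p+N)}u_l(\lambda)=(-1)^{\binom N2}(1\otimes\iota)\,u_{l'}(\lambda').
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Both sides are singular. For the left side this holds because $H_i$ acts on the singular vector $u_l(\lambda)$ by $p+N-1$.

\textbf{Step 2.} A singular vector $w$ with zero components in $\cL\otimes v_{\lambda,k}$ and in $\cL\otimes F_i^{(p)}v_{\lambda,k}$ is zero. Indeed, otherwise choose a nonzero component $w_\beta$ with $\beta_0+\beta_1$ minimal. The equations $E_0w=E_1w=0$ give $(1\otimes E_0)w_\beta=(1\otimes E_1)w_\beta=0$. This contradicts Lemma~\ref{Lem:singular}(b).

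\textbf{Step 3.} It remains to compare these two components. The operator $F_i$ does not change $\beta_{1-i}$. By Proposition~\ref{Prop:u}, the only nonzero component of $u_l(\lambda)$ with $\beta_{1-i}=0$ is $v_l\otimes v_{\lambda,k}$. So the part of the left side with $\beta_{1-i}=0$ is
\[
F_i^{(p+N)}(v_l\otimes v_{\lambda,k})=\sum_{j=0}^{N}F_i^{(j)}v_l\otimes F_i^{(p+N-j)}v_{\lambda,k}.
\]
By Lemma~\ref{Lem:extremal}, its two components are $0$ and $(-1)^{\binom N2}v_{l'}\otimes F_i^{(p)}v_{\lambda,k}$. By \eqref{eq:iota}, the right side has the same two components.
\end{proof}

\section{Matrix elements}\label{sec:main}

\subsection{Main Theorem}

The form $\mm=\mm_1\otimes\mm_k$ on $(\cL\otimes\cM_{\lambda,k})\otimes(\cL\otimes\cM_{\nu,k})\otimes(\cL\otimes\cM_{\mu,k})$ is invariant for the diagonal action, of level $k+1$.

\begin{notati}
Put $\tilde u_l(\lambda)=u_l(\lambda)$ for $l\ge0$ and $\tilde u_l(\lambda)=u_l(\lambda)/\|u_l(\lambda)\|^2$ for $l<0$. The three-point functions are
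\[
C_{m,n,l}(\mu,\nu,\lambda)=\mm\big(u_l(\lambda),u_n(\nu),u_m(\mu)\big),\qquad
\tilde C_{m,n,l}(\mu,\nu,\lambda)=\mm\big(\tilde u_l(\lambda),\tilde u_n(\nu),\tilde u_m(\mu)\big).
\]
The triangle product, denoted $\tri_r^{1,-1/\kappa}$ in \cite{BFT}, is
\[
\tri_r(\alpha)=\prod_{\substack{x,y\ge0\\ x+y<r}}\Big(\alpha-x+\frac y\kappa\Big)\quad(r\ge0),\qquad
\tri_r(\alpha)=\prod_{\substack{x,y>0\\ x+y\le-r}}\Big(\alpha+x-\frac y\kappa\Big)\quad(r<0),
\]
where $r,x,y$ are integers.
\end{notati}

By Propositions~\ref{Prop:form} and~\ref{Prop:u}, $C_{m,n,l}$ is a rational function of $\lambda,\nu,\mu,k$. So is $\tilde C_{m,n,l}$, since the norms will be seen to be nonzero. Both vanish unless $l+m+n\in\Z$. In our normalization $\tilde C_{0,0,0}=1$.

\begin{theorem}[{\cite[Theorem 4.5]{BFT}}]\label{Th:main}
For all $l,m,n\in\frac12\Z$ with $l+m+n\in\Z$, the following identity of rational functions holds:
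\begin{multline}\label{eq:main}
\frac{\tilde C_{m,n,l}(\mu,\nu,\lambda)}{\tilde C_{0,0,0}(\mu,\nu,\lambda)}
=(-1)^{\frac12(l-m+n)(l-m+n+1)+4n(m-n)(m-n-\frac12)}\\
\times\frac{\tri_{-l-m-n}\big(\frac{2+\lambda+\mu+\nu}{-2\kappa}\big)\,
\tri_{-l+m-n}\big(\frac{\lambda-\mu+\nu}{-2\kappa}\big)\,
\tri_{-l-m+n}\big(\frac{\lambda+\mu-\nu}{-2\kappa}\big)\,
\tri_{l-m-n}\big(\frac{-\lambda+\mu+\nu}{-2\kappa}\big)}
{\tri_{-2l}\big(\frac{\lambda+1}{-\kappa}\big)\,
\tri_{-2m}\big(\frac{\mu+1}{-\kappa}\big)\,
\tri_{-2n}\big(\frac{\nu+1}{-\kappa}\big)}.
\end{multline}
\end{theorem}

We first put the formula in a symmetric form. Write $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\nu,\mu)$ and $(l_1,l_2,l_3)=(l,n,m)$. The coordinates \eqref{eq:s} of the weights $\lambda_a+2l_a$ and the level $k+1$ are $s_q+r_q$ $(q=0,1,2,3)$, where
\begin{equation}\label{eq:r}
r_0=1-(l+n+m),\qquad r_a=(l+n+m)-2l_a\quad(a=1,2,3).
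\end{equation}
The $r_q$ are integers with sum $1$. We write $\binom r2=r(r-1)/2$ for every integer $r$. Expanding the squares gives
\begin{equation}\label{eq:delta}
\delta:=\sum_{q=0}^3\binom{r_q}{2}=\sum_{a=1}^3\binom{2l_a}{2}=2(l^2+n^2+m^2)-(l+n+m).
\end{equation}
Put $G_r(s)=(-\kappa)^{\binom r2}\,\tri_{-r}(-s/\kappa)$. This is a product of $\binom r2$ linear factors:
\[
G_r(s)=\prod_{\substack{x,y>0\\ x+y\le r}}(s-x\kappa+y)\quad(r>0),\qquad
G_r(s)=\prod_{\substack{x,y\ge0\\ x+y<-r}}(s+x\kappa-y)\quad(r\le0).
\]
For $r\in\Z$ let $(s)_r=\Gamma(s+r)/\Gamma(s)$, a rational function of $s$. Then for all $r\in\Z$
\begin{subequations}
\begin{align}
G_{r+1}(s+\kappa)&=(s+1)_r\,G_r(s),\label{eq:G1}\\
G_{1-r}(\kappa-1-s)&=(-1)^{\binom r2}\,G_r(s),\label{eq:G2}\\
G_{-r}(-1-s)&=(-1)^{\binom r2+r}\,(s+1)_r\,G_r(s).\label{eq:G3}
\end{align}
\end{subequations}
The first identity splits off one side of the triangle. The second is the shift of $(x,y)$ by $(1,1)$. The third is \eqref{eq:G2} at $(r+1,s+\kappa)$ combined with \eqref{eq:G1}. Finally, define
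\begin{equation}\label{eq:R}
R_{m,n,l}(\mu,\nu,\lambda)=(-1)^\theta\,\frac{\prod_{q=0}^3G_{r_q}(s_q)}{\prod_{a=1}^3D_{l_a}(\lambda_a)},\qquad
D_l(\lambda)=\begin{cases}G_{2l}(\lambda+1),&l>0,\\ G_{2l}(\lambda),&l\le0,\end{cases}
\end{equation}
where $\theta$ is the integer
\[
\theta=(l+n)(1-2m)+4n(m-n)\big(m-n-\tfrac12\big).
\]

We now give the proof. The computations it relies on occupy the next three subsections.

\begin{proof}[Proof of Theorem~\ref{Th:main}]
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:C=R}
C_{m,n,l}(\mu,\nu,\lambda)=R_{m,n,l}(\mu,\nu,\lambda).
\end{equation}
If $l,n,m\in\{0,\frac12\}$, both sides equal $1$. On the left this is the normalization of $\mm$. On the right $\theta=0$, and only $G_0=G_1=1$ occur. Every label lies on one of the chains
\[
0\to1\to-1\to2\to-2\to\cdots,\qquad \tfrac12\to-\tfrac12\to\tfrac32\to-\tfrac32\to\cdots,
\]
in which each arrow is a reflection $l\mapsto l'$ with $N>0$. By Propositions~\ref{Prop:recurrence} and~\ref{Prop:solution}, such a reflection at any of the three points multiplies $C$ and $R$ by the same rational function. Since $\lambda_a\mapsto\lambda_a'$ is an invertible change of variables, \eqref{eq:C=R} follows by induction.

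\textbf{Step 2.} A special case of \eqref{eq:C=R} gives the norms (Corollary~\ref{Cor:norm}). It shows that passing from $C$ to $\tilde C$ replaces each $D_{l_a}(\lambda_a)$ in \eqref{eq:R} by $G_{2l_a}(\lambda_a+1)$. Next, \eqref{eq:G2} gives
\[
G_{r_0}(s_0)=(-1)^{\binom{l+n+m}{2}}\,G_{l+n+m}\big(1+\tfrac12(\lambda+\nu+\mu)\big),
\]
and $\binom{l+n+m}{2}+(l+n)(1-2m)=\frac12(l-m+n)(l-m+n+1)$. We obtain \eqref{eq:main} with each $\tri_{-r}(-s/\kappa)$ replaced by $G_r(s)$. The powers of $-\kappa$ cancel by \eqref{eq:delta}.
\end{proof}

\subsection{Recurrence relations}

Fix a reflection $(a,i)$, with the pair $(b,c)$ from \eqref{eq:edges}. It now replaces $(\lambda_a,l_a)$ by $(\lambda_a',l_a')$, and $p,N$ are the numbers \eqref{eq:reflections} for $(\lambda_a,l_a)$. A prime on any quantity denotes its value after this replacement. We have
\begin{equation}\label{eq:pN}
p=s_b+s_c+1,\qquad N=r_b+r_c .
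\end{equation}

\begin{proposition}\label{Prop:recurrence}
If $N>0$, the function $C=C_{m,n,l}(\mu,\nu,\lambda)$ satisfies
\begin{equation}\label{eq:recurrence}
C'=(-1)^{\binom N2+r_c}\,\frac{(s_b+1)_{r_b}\,(s_c+1)_{r_c}}{(p+1)_N}\;C .
\end{equation}
\end{proposition}

\begin{proof}
Let $Q(\lambda,\nu,\mu,k)$ be a common denominator of the coordinates of $u_l(\lambda)$, $u_n(\nu)$, $u_m(\mu)$ and $u_{l_a'}(\lambda_a')$. First take a point at which
\begin{equation}\label{eq:special}
p\in\Z_{>0},\qquad Q\ne0,\qquad k\notin\Q,\qquad s_b\notin\Z .
\end{equation}
Insert \eqref{eq:reflection} as the $a$-th argument of $\mm$, keeping the other two vectors $u$. Apply Proposition~\ref{Prop:Ward} at level $k+1$ to the left side, and Corollary~\ref{Cor:restriction} to the right side. This gives
\begin{equation}\label{eq:binomials}
\binom{s_b+r_b}{p+N}\,C=(-1)^{\binom N2}\binom{s_b}{p}\,C'.
\end{equation}
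By \eqref{eq:pN},
\[
\binom{s_b+r_b}{p+N}\Big/\binom{s_b}{p}
=\frac{p!}{(p+N)!}\,\frac{\Gamma(s_b+r_b+1)}{\Gamma(s_b+1)}\,\frac{\Gamma(-s_c)}{\Gamma(-s_c-r_c)}
=(-1)^{r_c}\frac{(s_b+1)_{r_b}(s_c+1)_{r_c}}{(p+1)_N}.
\]
So \eqref{eq:recurrence} holds at the points \eqref{eq:special}.

The polynomial $Q$ vanishes identically on only finitely many of the hyperplanes $p=1,2,\dots$ in $\CC^4$. In each of the others the points \eqref{eq:special} are dense. These points are therefore Zariski dense in $\CC^4$. Both sides of \eqref{eq:recurrence} are rational functions, so they coincide.
\end{proof}

\begin{example}
Starting from $C_{0,0,0}=1$, the reflections $(1,0)$ and then $(1,1)$ give
\[
C_{0,0,1}(\mu,\nu,\lambda)=\frac{\mu+\nu-\lambda}{2(k-\lambda)},\qquad
C_{0,0,-1}(\mu,\nu,\lambda)=\frac{(\lambda+\mu-\nu)(\lambda-\mu+\nu)(\lambda+\mu+\nu+2)}{8\lambda(\lambda-1)(\lambda+\kappa)}.
\]
The first value can also be read off from Example~\ref{Exa:u} and the row $(1,0)$ in the proof of Proposition~\ref{Prop:Ward}.
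\end{example}

\subsection{Solution of the recurrence relations}

\begin{proposition}\label{Prop:solution}
If $N>0$, the function $R=R_{m,n,l}(\mu,\nu,\lambda)$ also satisfies \eqref{eq:recurrence}.
\end{proposition}

\begin{proof}
We treat the three parts of \eqref{eq:R} in turn.

\textbf{Step 1 (numerator).} Let $d,g$ be the two indices other than $b,c$. The reflection subtracts $(r,s)=(N,p)$ from $(r_b,s_b)$ and $(r_c,s_c)$, and adds it to $(r_d,s_d)$ and $(r_g,s_g)$. Using \eqref{eq:pN}, $\sum r_q=1$ and $\sum s_q=k$, we get
\[
(r_b',s_b')=(-r_c,\,-1-s_c),\qquad (r_d',s_d')=(1-r_g,\,\kappa-1-s_g),
\]
and the same with $b\leftrightarrow c$ and $d\leftrightarrow g$. Apply \eqref{eq:G3} to the factors $b,c$ and \eqref{eq:G2} to the factors $d,g$. The numerator is multiplied by
\[
(-1)^{\delta+N}(s_b+1)_{r_b}(s_c+1)_{r_c}.
\]

\textbf{Step 2 (denominator).} Only $D=D_{l_a}(\lambda_a)$ changes. For $i=1$ we have $l_a>0$, so $D=G_N(p)$ and $D'=G_{-N}(-1-p)$. For $i=0$ we have $l_a\le0$, so $D=G_{1-N}(\kappa-1-p)$ and $D'=G_{N+1}(p+\kappa)$. By \eqref{eq:G3} in the first case, and by \eqref{eq:G1}, \eqref{eq:G2} in the second,
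\[
D'=(-1)^{\binom N2+iN}(p+1)_N\,D .
\]

\textbf{Step 3 (sign).} It remains to show that $\theta'-\theta\equiv\delta+r_c+(1-i)N \pmod 2$. Put $q=c$ if $i=1$ and $q=b$ if $i=0$. Since $N=r_b+r_c$, the claim is
\begin{equation}\label{eq:sign}
\theta'-\theta\equiv\delta+r_q\pmod2 .
\end{equation}
Say that $(l_1,l_2,l_3)$ has type $0$ if all three labels are integers, and type $j\in\{1,2,3\}$ if only $l_j$ is an integer. Reflections preserve the type. We show that each side of \eqref{eq:sign} is odd exactly when $q$ equals the type.

The integer $A=2(l^2+n^2+m^2)$ is even for type $0$ and odd for the other types. By \eqref{eq:r} and \eqref{eq:delta}, $\delta-r_0=A-1$ and $\delta+r_q=A-2l_q$ for $q=1,2,3$. This settles the right side.

For the left side, the second row of the following table is read off from the definition of $\theta$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
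\text{type}&0&1&2&3\\ \hline
\theta\bmod2&l+n&n-\frac12&m-\frac12&l+m-\frac12\\ \hline
(a,i)\text{ with }\theta'-\theta\text{ odd}&(1,0),\ (2,0)&(2,1)&(3,1)&(1,1),\ (3,0)
\end{array}
\]
A reflection changes $l_a$ by $\pm N$. The number $N$ is odd exactly when $i=1$ and $l_a\notin\Z$, or $i=0$ and $l_a\in\Z$. This gives the third row. By \eqref{eq:edges}, that row lists precisely the reflections for which $q$ equals the type.
\end{proof}

\subsection{Norms of the highest weight vectors}

Identity \eqref{eq:C=R} is now proved. It contains the norm formula of \cite[Section 3.4]{BFT}, which is the last ingredient of the proof of Theorem~\ref{Th:main}.

\begin{corollary}\label{Cor:norm}
We have
\[
\|u_l(\lambda)\|^2=\frac{G_{2l}(\lambda+1)}{G_{2l}(\lambda)}\quad(l\le0),\qquad
\|u_l(\lambda)\|^2=\frac{G_{2l}(\lambda)}{G_{2l}(\lambda+1)}\quad(l>0).
\]
\end{corollary}

\begin{proof}
Take $\nu=0$ and $\mu=\lambda$. For the reflection $(2,1)$ we then have $p=1$ and $s_b=s_3=0$, so $\mm_k(\,\cdot\,,f_0v_{0,k},\,\cdot\,)=0$ by Corollary~\ref{Cor:restriction}. All the other modes with nonnegative index kill $v_{0,k}$, and all such modes kill $v_0\in\cL$. Hence the elements of $\mathfrak{sl}(2)[t,t^{-1}]$ contribute nothing at $t=1$ to the invariance conditions for $\mm_k(\,\cdot\,,v_{0,k},\,\cdot\,)$ and $\mm_1(\,\cdot\,,v_0,\,\cdot\,)$. By \eqref{eq:local} and the normalization, these two bilinear forms are the Shapovalov forms. Thus $\|u_l(\lambda)\|^2=C_{l,0,l}(\lambda,0,\lambda)$.

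The vector $u_0(\nu)$ has no poles, so \eqref{eq:C=R} may be specialized to this case. Here $\theta=-\binom{2l}2$, $r_1=r_3=0$, $(r_2,s_2)=(2l,\lambda)$ and $(r_0,s_0)=(1-2l,k-\lambda)$. By \eqref{eq:G2},
\[
\|u_l(\lambda)\|^2=\frac{G_{2l}(\lambda+1)\,G_{2l}(\lambda)}{D_l(\lambda)^2}.\qedhere
\]
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
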